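# The repetition thresholds of balanced sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the least critical exponent of a balanced sequence over $d$ letters is $(d-1)/(d-2)$ for every odd $d\ge13$. This completes the analogue of Dejean's theorem for balanced sequences. We also give an exact formula for the least asymptotic critical exponent, valid for all sufficiently large $d$. The formula comes from a rigidity theorem: a nearly extremal sequence has quadratic slope, and its colouring is governed by a quadratic integer of norm $\pm2^{d-2}$.

## 1. Introduction

A sequence is *balanced* if, in any two factors of equal length, the numbers of occurrences of each letter differ by at most 1. A factor of length $n+e$ with period $n$ is a *repetition* with *excess* $e$ and exponent $1+e/n$. The critical exponent $E(\mathbf v)$ is the supremum of these exponents. The asymptotic critical exponent $E^*(\mathbf v)$ is their upper limit as $n\to\infty$, and is $\infty$ if $E(\mathbf v)=\infty$. Let $RTB(d)$ and $RTB^*(d)$ be the infima of $E$ and $E^*$ over balanced sequences on a $d$-letter alphabet. Put
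$$c_d=2^{d-2}\,(RTB^*(d)-1),\qquad \tau=\tfrac{1+\sqrt5}{2},\qquad \sigma=1+\sqrt2 .$$

### Previous results

The value $RTB(d)$ was found for $d=2$ by Carpi and de Luca [2], for $d=3,4$ by Rampersad, Shallit and Vandomme [12], and for $5\le d\le 10$ in [1, 4]. Dvořáková, Opočenská, Pelantová and Shur [7] proved that $RTB(d)\ge\frac{d-1}{d-2}$ for $d\ge11$, with equality for $d=11$ and all even $d\ge 12$. They conjectured equality for odd $d\ge13$. The survey in [5] lists this as open.

Dvořáková, Opočenská and Pelantová [6] computed $RTB^*(d)$ for $d\le10$ and proved $c_d\ge1$. They asked for the value in general, whether it is always quadratic, and whether it can be an accumulation point of values of $E^*$. Dvořáková and Pelantová [8] proved $c_d<2\tau^3$. For even $d$ they proved
$$c_d\le g_d:=\tau^{\,2+\{(d-2)\log_\tau\sqrt2\}},$$
where $\{\cdot\}$ is the fractional part. They conjectured equality for infinitely many even $d$. To my knowledge, no value of $RTB^*(d)$ with $d>10$ was known.

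### New results

**Theorem 1.** For every odd $d\ge13$ there is a $d$-ary balanced sequence with critical exponent $\frac{d-1}{d-2}$. Hence $RTB(d)=\frac{d-1}{d-2}$ for all $d\geq 11$.

For a real quadratic irrational $\alpha$, extend the period of its continued fraction to a two-sided sequence $(A_j)$, and put
$$S^\pm(\alpha)=\max_j\,[A_j;A_{j\pm1},A_{j\pm2},\dots],\qquad \mathcal O_\alpha=\{\mu:\ \mu(\mathbb Z+\mathbb Z\alpha)\subset\mathbb Z+\mathbb Z\alpha\}.$$
Let $\Gamma(N)$ be the set of all numbers
$$(1+S^-(\alpha))\,\mu\ \text{ with }\mu\ge1,\qquad\text{and}\qquad \mu\ \text{ with }\mu\ge1+S^+(\alpha),$$
where $\alpha$ is any real quadratic irrational and $\mu\in\mathcal O_\alpha$ has norm $\pm N$. Throughout the paper,
$$c=3.5867 .$$

**Theorem 2.** Let $d\ge3$. The values below $c$ taken by $2^{d-2}(E^*-1)$ on recurrent $d$-ary balanced sequences form exactly the set $\Gamma(2^{d-2})\cap(0,c)$. This set is finite, and it is nonempty for all sufficiently large $d$. Whenever it is nonempty,
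$$RTB^*(d)=1+2^{2-d}\min\Gamma(2^{d-2}).$$
In particular, for all large $d$ the threshold is attained, lies in a quadratic field, and is isolated among the values of $E^*$ on recurrent $d$-ary balanced sequences.

The minimum can often be written in closed form. Set $g_d=\infty$ for odd $d$, let $\rho=\log_\sigma\sqrt2$, and put
$$s_d=(2+\sqrt2)\,\sigma^{\min(\{(d-2)\rho\},\{(d-3)\rho\})},\qquad \kappa=\frac{865+\sqrt{467857}}{432}=3.585649\ldots$$

**Theorem 3.** Let $d\ge 3$. If $\min(g_d,s_d)\le2+\frac{\sqrt{10}}2=3.5811\ldots$, then $c_d=\min(g_d,s_d)$. Otherwise $c_d\ge2+\frac{\sqrt{10}}2$. Moreover,
$$\liminf_{d\text{ even}}c_d=\tau^2,\quad \limsup_{d\text{ even}}c_d=\kappa,\quad \liminf_{d\text{ odd}}c_d=2+\sqrt2,\quad \kappa\le\limsup_{d\text{ odd}}c_d\le3.5866 .$$

Thus $c_d=g_d$ whenever $g_d\le2+\sqrt2$. By equidistribution this happens for more than 55% of even $d$, which proves the conjecture of [8]. Some new values are
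$$RTB^*(12)=1+\frac1{32\tau^5},\qquad RTB^*(14)=1+\frac1{64\tau^6},\qquad RTB^*(25)=1+\frac1{2^{11}\sigma^8}.$$
We do not determine $RTB^*(d)$ for the finitely many $d$ with $c_d\ge c$, nor the exact upper limit along odd $d$.

## 2. Repetitions and lattice triangles

A *constant gap sequence* is one in which each letter occupies an arithmetic progression. Hubert [10] proved that the recurrent aperiodic balanced sequences are exactly the following *colourings*. Take a Sturmian sequence over $\{\mathtt a,\mathtt b\}$, and replace its subsequences of $\mathtt a$'s and of $\mathtt b$'s by two constant gap sequences on disjoint alphabets. We write $P,P'$ for their least periods, $N=PP'$, and $\alpha$ for the frequency of $\mathtt a$.

Passing to a uniformly recurrent point of the orbit closure shows that colourings suffice for computing both thresholds.

### Triangles

Let $\Lambda=\{(n,i-n\alpha):n,i\in\mathbb Z\}$, a lattice of covolume $V=1$. Write $\alpha=[0;A_0,A_1,\dots]$. The convergent vectors $z_j=(q_j,\pm\eta_j)$ are given by $z_{-1}=(0,1)$, $z_0=(1,-\alpha)$ and $z_{j+1}=A_jz_j+z_{j-1}$.

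*Fan* $j$ consists of the $A_j$ lattice triangles with edge vectors
$$z_j,\qquad z_{j-1}+(m-1)z_j\ \ (\text{the tall edge}),\qquad z_{j-1}+mz_j\ \ (\text{the wide edge}),$$
for $1\le m\le A_j$. We order all triangles by $(j,m)$, and record a triangle as
$$T=(p,q,r,b)=(q_{j-1}+(m-1)q_j,\ q_j,\ \eta_{j-1}-m\eta_j,\ \eta_j).$$
Its width is $p+q$, its height is $r+b$, and
$$V=pb+qr+qb .$$

We call $T$ *initial* if $m=1$ and *final* if $m=A_j$. For $j\ge2$ these conditions mean $p<q$ and $r<b$ respectively. The next and previous triangles are
$$T^+=\begin{cases}(p+q,q,r-b,b),&r>b,\\ (q,p+q,b-r,r),&r<b,\end{cases}\qquad T^-=\begin{cases}(p-q,q,r+b,b),&p>q,\\ (q-p,p,b,r+b),&p<q.\end{cases}$$
Thus $T^+$ has width $p+2q$ and height $\max(r,b)$, while $T^-$ has width $\max(p,q)$ and height $r+2b$.

Let $R(h)$ be the least number of consecutive points of an orbit of the rotation by $\alpha$ that leave no gap longer than $h$. By the three-distance theorem, **$R(h)$ is the width of the first triangle of height at most $h$.**

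### Repetitions

Code the Sturmian sequence by $x_t=\{x_0+t\alpha\}$, with letter $\mathtt a$ when $x_t\in[1-\alpha,1)$. The other endpoint convention is handled identically.

Say that a repetition has *type* $(i,j)$ if its period contains $i$ letters $\mathtt a$ and $j$ letters $\mathtt b$. Put $n=i+j$ and $\varepsilon=i-n\alpha$. The window of length $n$ at position $t$ contains $i$ letters $\mathtt a$ exactly when $x_{t+n}=x_t-\varepsilon$. This requires $|\varepsilon|<1$, and it says that $x_t$ avoids a half-open arc of length $|\varepsilon|$. Excess $e$ means that $e+1$ consecutive windows have this property. Orbits are dense, so
$$\text{the largest excess of a Sturmian repetition of type }(i,j)\text{ is }R(|\varepsilon|)-2. \tag{1}$$

Such a repetition survives the colouring if $P\mid i$ and $P'\mid j$. These divisibilities are also necessary once the excess is long enough. They define a sublattice $\Lambda'\subset\Lambda$ of index $N$.

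Let $(n_k,\pm e_k)$ be the successive best approximation vectors of $\Lambda'$. For large $k$ there are positive integers $a_k$ with
$$n_{k+1}=a_kn_k+n_{k-1},\qquad e_{k-1}=a_ke_k+e_{k+1},\qquad n_{k+1}e_k+n_ke_{k+1}=N .$$
Since $R$ is nonincreasing, (1) gives
$$E^*-1=\limsup_k R(e_k)/n_k. \tag{2}$$

We also use Serret's theorem on continued fraction tails, in the following form.

**(S)** Suppose $t_{k+1}=a_kt_k+t_{k-1}$ with positive integers $a_k$, each pair $t_k,t_{k+1}$ is a basis of $\Lambda$, and the second coordinates of $t_k$ tend to 0. Then for some $l$ and all large $k$ we have $t_k=\pm z_{k+l}$ and $a_k=A_{k+l}$.

## 3. Proof of Theorem 1

The lower bound is in [7]. Write $d=2m+3$ with $m\ge5$, and put $D=d-2=2m+1$ and $M=m(m+1)$.

Colour the $\mathtt a$'s alternately with two letters. Colour the odd-numbered $\mathtt b$'s cyclically with $m$ letters, and the even-numbered ones cyclically with $m+1$ further letters. The latter letters have gaps $2m$ and $2m+2$, so $P=2$ and $P'=2M$. (As I recall it, the 11-letter example of [7] uses a colouring of this kind.)

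We take $\alpha=1/(x+1)$, where $x=m+1+u$ and $u\in(\frac12,1)$ is irrational. Put $\xi=M/x$. A repetition of type $(i,j)$ has $\varepsilon=\alpha(ix-j)$.

**Lemma 4.** Suppose that all complete quotients of $u$ are at most $L_1-1$, and that $q|q\xi-p|\ge1/L_2$ for all integers $p$ and $q\ge1$. Suppose also that

1. $|ix-2M|\ge u$ for every integer $i$;
2. $CL_2\le4M/D$, where $C=(L_1+2)^2/(4L_1)$.

Then the colouring has $E\le1+1/D$.

*Proof.* Consider a repetition of the colouring with type $(i,j)$, period $n$ and excess $e\ge1$. Let $z$ be its prefix of length $e$ with the colours removed. We must show $n\ge De$. Runs of $\mathtt b$'s have length $m+1$ or $m+2$.

*Suppose $z$ contains at most one $\mathtt b$*, so that $z\in\{\mathtt a,\mathtt b,\mathtt{ab},\mathtt{ba}\}$. If $z=\mathtt b$, then $j\ge2m$ and $i\ge1$, so $n\ge D$.

If $z$ contains $\mathtt a$, then $i\ge2$. Also $|\varepsilon|<\alpha$, because $\mathtt a$ is coded by an interval of length $\alpha$. So $j>2x-1>2m+2$, which settles $z=\mathtt a$. For $z=\mathtt{ab}$ or $\mathtt{ba}$, the number $j$ is also a multiple of $2m$ or $2m+2$. Hence $j\ge4m$ and $n\ge2D$.

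*Suppose $z$ contains at least two $\mathtt b$'s.* Then $j=2Mq$ for some $q\ge1$. From $|\varepsilon|<1$ we get $i>2M/(m+2)-2>2m-4\ge m+1$. So $n\ge(m+1)D$, and we may assume $e\ge m+2$.

If $z$ contains no $\mathtt a$, then $z=\mathtt b^{m+2}$. This word is coded by $[0,u\alpha)$, so $|ix-j|<u$. Hypothesis 1 forces $q\ge2$, and then $n\ge4M\ge(m+2)D$.

Otherwise $i=2p$ is even. By (1), $R(|\varepsilon|)\ge m+4$. So the first triangle $T=(p',q',r,b)$ of height at most $|\varepsilon|$ is not in fan 0. Put $L=1/(q'b)=p'/q'+r/b+1$. This is a complete quotient of $u$ plus a number at most 1, so $1<L\le L_1$. As $T^-$ has height greater than $|\varepsilon|$,
$$|\varepsilon|R(|\varepsilon|)<(p'+q')(r+2b)=\frac{(p'/q'+1)(r/b+2)}{L}\le\frac{(L+2)^2}{4L}\le C .$$
For the last step we may assume $L_1\ge4$, as it is in every application below.

Put $\delta=|p-q\xi|$. Then $|\varepsilon|=2x\delta/(x+1)$, so $\delta<1$, and $n\ge2Mq(x+1)/x-2$. Therefore
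$$e+2\le R(|\varepsilon|)\le CL_2\,q\,\frac{x+1}{2x}\le\frac{n+2}{D},$$
which gives $n\ge De$. ∎

It remains to choose $x$.

**The case $m=5$.** Take $x=9-\sqrt6=[6;1,1,\overline{4,2}]$. Then $\xi=[4;\overline{1,1,2,1}]$. We may use $L_1=6$ and $L_2=4$, and $32/3<120/11$. The multiple of $x$ nearest to 60 is $9x$, at distance greater than 1.

**The case $m=6$.** Take $x=12-3\sqrt2=[7;1,3,\overline{8,4}]$. Then $\xi=4+\sqrt2$. We may use $L_1=10$ and $L_2=3$, and $10.8<168/13$. The multiple of $x$ nearest to 84 is $11x$, at distance greater than 1.

**The case $m\ge7$.** We adapt Hall's idea [9] of writing a number as a product of two numbers with partial quotients at most 4. We use Newhouse's gap lemma [11, Ch. 4]: if the product of the thicknesses of two Cantor sets exceeds 1, then either they intersect or one lies in a complementary interval of the other.

Let $F\subset(0,1)$ be the set of irrationals with all partial quotients at most 4. Its convex hull is $[g,G]$, where $g=(\sqrt2-1)/2$ and $G=4g$. Each gap of $F$ is the image of an interval $(j+G,j+1+g)$, $1\le j\le3$, under a Möbius map with pole in $[-1,0]$. The two adjacent cylinders are the images of $j+[g,G]$ and $j+1+[g,G]$. Each is longer than the gap by a factor of at least
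$$\frac{G-g}{1+g-G}\cdot\frac{1+G}{2+G}>1.06 .$$
So the subsets $F_1,F_2\subset F$ with first partial quotient 1 and 2 have thickness greater than $1.06$. Their hulls are $[\frac1{1+G},G]$ and $[\frac1{2+G},\frac1{2+g}]=[0.3535\ldots,0.4530\ldots]$. All gaps of $F$ are shorter than $0.094$.

Consider
$$f(u)=\frac{M}{m+1+u}-(m-1)=1-u+\frac{u(1+u)}{m+1+u}.$$
On the hull of $F_1$ we have $|f'|<1$, and $|f'|$ varies by a factor less than $1.07$. Also $f(G)<0.35$ and $f(\frac1{1+G})>1-\frac1{1+G}=\frac1{2+g}$. Thus the hull of $f(F_1)$ contains $F_2$, and its gaps are too short to contain $F_2$. Since $1.06^2/1.07>1$, some $u\in F_1$ has $f(u)\in F_2$.

For this $u$ we have $\xi=m-1+f(u)$. Hypothesis 1 holds because
$$|ix-2M|=x|i-2\xi|\ge x\,\frac{g}{2+g}=x\,\frac{G}{8+G}\ge u .$$
We may take $L_1=5.83$. Consecutive convergent denominators of $\xi$ have ratio at most $5/6$, so we may take $L_2=5.662>4+G+\frac56$. Then $CL_2<14.9<224/15\le4M/D$. This proves Theorem 1. ∎

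## 4. Rigidity

**Theorem 5.** If a colouring has $N>1$ and $N(E^*-1)<c$, then $\alpha$ is quadratic and $N(E^*-1)\in\Gamma(N)$.

The plan is to compare the recurrences of $\Lambda'$ and $\Lambda$ through two bounded quantities $\Phi_k$ and $\Psi_k$. We show that one of them is eventually monotone. This forces the two continued fractions to have the same tail.

### 4.1. Set-up

Let $T_k$ be the first triangle of height at most $e_k$. Multiply the first coordinate of $\Lambda$, but not of $\Lambda'$, by $N/c$. Now $V=N/c$. By (2), the width $w_k$ and height $h_k$ of $T_k$ satisfy
$$w_k\le n_k,\qquad h_k\le e_k \tag{3}$$
for large $k$. All indices below are assumed large.

**Duality.** The lemmas use only (3), the recurrences, and the fact that $T_{k+1}$ does not precede $T_k$. These are preserved when we exchange the two coordinates and reverse the indices. This exchanges $(p,q)$ with $(r,b)$, initial with final, and $T^+$ with $T^-$. So each statement has a dual with the same proof.

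**Units.** In *$k$-units* we rescale the axes so that $n_k=e_k=1$. We then write $a=a_k$, $x=n_{k-1}$, $y=e_{k+1}$ and $L=a+x+y$. Thus
$$V=L/c,\qquad w_{k-1}\le x,\quad h_{k-1}\le a+y,\qquad w_{k+1}\le a+x,\quad h_{k+1}\le y .$$

**Lemma 6.**

(a) We have $a_k\le2$ and $x,y\in I=[0.36602,0.73206]$. Moreover $y\le0.4227$ if $a_{k+1}=2$, and $y\ge0.5773$ if $a_{k+1}=1$. The same holds for $x$ and $a_{k-1}$.

(b) At most one triangle lies strictly between $T_k$ and $T_{k+1}$.

(c) Every nonzero $(q,b)\in\Lambda$ with $|b|$ small has $|qb|\ge V/(2c)$. Consequently $\eta_j/\eta_{j+1}<7.2$ and $q_{j+1}/q_j<7.2$.

*Proof.* (a) Since $V<w_kh_k\le1$, we have $L<c$. If $a=3$, then by duality we may assume $y<0.3$. The value of $L$ at $k+1$ is then $1/y+1/(3+x)>1/0.3+1/3.6>c$, which is impossible. So $a_k\le 2$. Continued fractions with digits 1 and 2 lie in $[\frac{\sqrt3-1}2,\sqrt3-1]$, and the bounds follow.

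(b) Suppose $T_{k+1}$ comes $s$ steps after $T_k$. By induction on $s$, the tall edge of $T_k$ and the wide edge of $T_{k+1}$ have determinant at least $(s+1)V$ in absolute value. By (3) it is at most $N=cV$. So $s\le2$.

(c) Minkowski's theorem gives a nonzero $(n,\varepsilon)\in\Lambda'$ with $|nb|+|\varepsilon q|\le\sqrt{2N|qb|}$. We may take it to be $(n_k,\pm e_k)$, and $k$ is large when $|b|$ is small. Some edge of $T_k$ is not parallel to $(q,b)$. Hence $V\le n_k|b|+e_k|q|\le\sqrt{2N|qb|}$, which is the claim. The consequence follows from $q_{j+1}\eta_j<V$. ∎

The numerical bounds below concern quotients of functions that are affine in each of $x$ and $y$ separately. Each can therefore be checked at the corners of the relevant rectangle.

### 4.2. Exits and entries

A triangle strictly between $T_k$ and $T_{k+1}$ is *skipped*. Call $k$ an *exit* if $a_k=1$ and a triangle is skipped between $T_{k-1}$ and $T_k$. Dually, call $k$ an *entry* if $a_k=1$ and a triangle is skipped between $T_k$ and $T_{k+1}$.

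**Lemma 7.** At an exit $k$, the skipped triangle is initial and not final, $a_{k-1}=2$, and $T_{k+1}=T_k^+$.

*Proof.* Use $k$-units. On $I^2$, the number $V=(1+x+y)/c$ exceeds each of
$$f_1=\frac{1+y}3,\qquad f_2=xy+\frac{1-x}2,\qquad f_3=\frac{2+x+y+5xy}9,\qquad f_4=\frac{(1+x)(1+y)}5 .$$
Indeed, the minima of $(1+x+y)/f_i$ exceed $3.63$, $3.5868$, $3.60$ and $4.1$ respectively. We exclude each unwanted case by showing $V\le f_i$ for some $i$.

Let $(p,q,r,b)$ be the skipped triangle, and put $X=p+2q$ and $Y=r+2b$. Then $X\le1$, $Y\le1+y$ and $\max(p,q)\le x$. Also
$$3V=XY-(p-q)(r-b).$$
If $(p-q)(r-b)\ge0$, then $V\le f_1$. So this product is negative.

*Suppose $T_{k+1}=T_k$.* Then $\max(r,b)\le y$, and for either choice of signs
$$3V\le XY+\tfrac12(3x-X)(3y-Y).$$
We have $Y\ge XY\ge2V>y$, so the right side increases with $X$. At $X=1$ it increases with $Y$. Its value at $(X,Y)=(1,1+y)$ is $3f_2$. Hence $T_{k+1}\ne T_k$.

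*Suppose $p>q$ and $r<b$.* Then $T_k=(q,p+q,b-r,r)$, so $2p+3q\le w_{k+1}\le1+x$. There are three cases.

- If $b<2r$, then $5V=(2p+3q)Y+(p-q)(b-2r)\le5f_4$.
- If $b>2r$ and $T_{k+1}=T_k^{++}$, then $w_{k+1}=3p+4q$, and $V\le(3p+4q)Y/6\le f_4$.
- If $b>2r$ and $T_{k+1}=T_k^+$, then $b-r\le y$. So
$$3V=(2p+3q)(r+b)+p(b-2r)\le(1+2x)b+(1-x)r=\tfrac13\big((2+x)Y+(4x-1)(b-r)\big)\le3f_3 .$$

Hence $p<q$ and $r>b$. Dually, the triangle skipped at an entry is final and not initial. So $k-1$ is not an entry, which means $a_{k-1}=2$.

Put $v=r-b$, so that $T_k=(p+q,q,v,b)$. If $T_k^+$ were skipped, it would be final and not initial. That gives $b<v<2b$ and $w_{k+1}=p+4q$. But then
$$5V=(p+4q)Y-(q-p)(2b-v)\le5f_4 .$$
So $T_{k+1}=T_k^+$. ∎

**Lemma 8.** Let $T_k=(p,q,r,b)$. If $a_k=1$, then $h_{k+1}\ge b$. If $k$ is not an exit, then $h_{k-1}\le a_kh_k+h_{k+1}$.

*Proof.* The formulas for $T^\pm$ give the following facts.

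- We always have $h_{k+1}\ge|b-r|$. We have $h_{k+1}\ge b$ unless $r<b$ and $T_k^+$ is skipped.
- If nothing is skipped between $T_{k-1}$ and $T_k$, then $h_{k-1}\le h_k+b$. Otherwise $h_{k-1}=h_k+2b$ if $p>q$, and $h_{k-1}=2h_k+b$ if $p<q$.

If $r<b$, then $T_k^+$ is initial, so it cannot be skipped at an entry. This proves both assertions when $a_k=1$.

For $a_k=2$, the only case left is $p<q$ and $r<b$, with skips on both sides. We show that it does not occur. In $k$-units, $2p+3q\le2+x$, $2r+3b\le2+y$, $q-p\le x$, and
$$8V=(2p+3q)(2r+3b)-(q-2p)(b-2r).$$
If the last product is nonnegative, then $c\ge8L/((2+x)(2+y))>3.7$, which is false. By duality we may therefore assume $q>2p$ and $b<2r$.

Then $T_k^+$ is final. By Lemma 7, $a_{k+1}=2$, so $y\le0.4227$. Since $r<b$, we have $2r-b\le(2r+3b)/5$, and so $V\le(2+y)(p+2q)/5$. Also $5(p+2q)=3(2p+3q)+(q-p)\le6+4x$. Hence
$$c\ge\frac{25L}{(2+y)(6+4x)}>3.64,$$
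which is again false. ∎

Define the mutually dual quantities
$$\Phi_k=\frac{n_{k+1}h_k+n_kh_{k+1}}N,\qquad \Psi_k=\frac{e_kw_{k+1}+e_{k+1}w_k}N .$$
They lie in $(0,1]$, and
$$\Phi_k-\Phi_{k-1}=\frac{n_k}N(a_kh_k+h_{k+1}-h_{k-1}),\qquad \Psi_{k-1}-\Psi_k=\frac{e_k}N(a_kw_k+w_{k-1}-w_{k+1}). \tag{4}$$
By Lemma 8 and its dual, **$\Phi$ can decrease only at an exit, and $\Psi$ can increase only at an entry.**

Call an exit $k$ *tight* if $\Psi_{k-1}>0.989$. Dually, call an entry $k$ *tight* if $\Phi_k>0.989$.

**Lemma 9.** If $k$ is a tight entry, then $\Phi_l=\Phi_k$ for all $l\ge k$.

*Proof.* We prove the following by induction on $l>k$: the index $l$ is not an exit, $\Phi_{l-1}=\Phi_k$, and for some $j$,
$$h_l=\eta_j,\qquad h_{l-1}=a_l\eta_j+\eta_{j+1}.$$
For $l=k+1$ this follows from the dual of Lemma 7.

Assume it for $l$, and use $l$-units. We have
$$(e_{l-1}-h_{l-1})+x(1-h_l)=(1-\Phi_{l-1})L<0.04,$$
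and hence
$$h_{l-1}-a_lh_l>y-0.04>0.32. \tag{5}$$
So $\eta_{j+1}>0.32$. By (4), $0\le h_{l+1}-\eta_{j+1}<0.04$. The next triangle height above $\eta_{j+1}$ is $\eta_{j+1}+\eta_{j+2}$, and $\eta_{j+2}>0.32/7.2>0.04$. Therefore $h_{l+1}=\eta_{j+1}$ and $\Phi_l=\Phi_k$.

Now $T_l$ and $T_{l+1}$ are the initial triangles of fans $j+1$ and $j+2$. Hence $A_{j+1}\le2$. If $A_{j+1}=2$, the skipped triangle is not initial, so $a_{l+1}=2$ by Lemma 7. In either case $l+1$ is not an exit, and $A_{j+1}\le a_{l+1}$. Inequality (5) at $l+1$ gives $A_{j+1}\ge a_{l+1}$. This completes the induction. ∎

**Lemma 10.** Let $k$ be an exit.

(a) If $T_k$ is final, then $k$ is tight.

(b) Suppose $\Phi_k<\Phi_{k-1}$, and no exit or entry in $[k,k+3]$ is tight. Then none of $k+1,k+2,k+3$ is an entry, and
$$\Phi_{k+2}>0.86,\qquad \Psi_{k+1}<0.84 .$$

*Proof.* Use $k$-units and the notation of the proof of Lemma 7. We have
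$$V=Xb+qv,\qquad X/3<q\le x\le0.4227,\qquad X\le1,\qquad 3b+v\le1+y,$$
and $(1-\Psi_{k-1})L=(1+y)(1-X)+(x-q)$. Consequently, if $V\le Xb_0+qv_0$ with $b_0\ge(1+y)/K$ and $v_0\ge1/K$, then
$$1-\Psi_{k-1}\le K\Big(\frac{b_0+xv_0}{L}-\frac1c\Big). \tag{6}$$
Note that $1/c>0.2788$.

(a) Here $v<b$, so $v\le(1+y)/4$. If $y\ge0.6$, then $a_{k+1}=1$. Lemma 8, applied to $T_{k+1}=(q,X,b-v,v)$, then gives $v\le e_{k+2}=1-y$. In all cases, therefore,
$$v\le v_0:=\min\big((1+y)/4,\ 1-y\big).$$
Put $b_0=(1+y-v_0)/3$. Since $V=X(3b+v)/3+(q-X/3)v$, we get $V\le Xb_0+qv_0$. The quotient $(b_0+xv_0)/L$ is largest at $(x,y)=(0.4227,0.6)$, where it is below $0.2814$. Now (6) with $K=4$ shows that $k$ is tight.

(b) By (a), $v>b$. The heights $h_{k-1},h_k,h_{k+1}$ are $3b+v$, $b+v$ and $v$. So the decrease of $\Phi$ means $v<2b$. Throughout we use $V\le b+xv$.

*The index $k+1$.* Since $v\le y$, we have $V\le\frac13+xy$. For $x,y\le0.4227$ this gives $c>3.6$. Hence $a_{k+1}=1$. The triangle
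$$U=T_{k+1}^+=(q,\ X+q,\ 2b-v,\ v-b)$$
is initial. So $k+1$ is not an entry, and $T_{k+2}\in\{T_{k+1},U\}$. In particular $b\le h_{k+2}\le1-y$.

*The index $k+2$.* If $a_{k+2}=2$, then $y>0.7$ and $V\le(1+2x)b<0.56<L/c$, which is impossible. So $a_{k+2}=1$. If $k+2$ were an entry, the dual of Lemma 7 would give $T_{k+2}=U$. That entry would be tight by the dual of (a). So it is not an entry, and $T_{k+3}$ is not later than $U^+$. Thus
$$h_{k+3}\ge\max(2b-v,\ v-b).$$

*The index $k+3$.* Suppose it is an entry. Then $T_{k+3}\in\{U,U^+\}$, and $T_{k+3}$ is not initial because the entry is not tight. So $T_{k+3}=U^+$ lies in the fan of $U$. Lemma 8 gives $v-b\le e_{k+4}=2-3y$. Also $a_{k+4}=2$, so $y=[0;1,1,1,2,\dots]\in[0.63,0.634]$.

Apply (6) with $b_0=1-y$, $v_0=3-4y$ and $K=5$. Here $(b_0+xv_0)/L<0.2792$, so $k$ is tight, contrary to assumption.

*The two estimates.* We have $n_{k+2}=2+x$ and $n_{k+3}=3+2x$. Hence
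$$c\,\Phi_{k+2}\ge\frac{(3+2x)b+(2+x)\max(2b-v,v-b)}{b+xv}\ge\frac{8+5x}{2+3x}>3.09,$$
the middle quotient being least at $v=3b/2$. This gives $\Phi_{k+2}>0.86$. Finally,
$$L\,\Psi_{k+1}\le y(X+2q)+(1-y)(X+q)\le1+x+xy<0.84\,L,$$
because $x\le0.4227$ and $y\ge0.5773$. ∎

**Lemma 11.** At least one of the sequences $\Phi$ and $\Psi$ is eventually monotone.

*Proof.* If there are infinitely many tight entries or tight exits, use Lemma 9 or its dual. Otherwise we may assume that there are none.

Suppose that $\Phi$ decreases infinitely often and $\Psi$ increases infinitely often. Choose a large $l$ with $\Psi_l>\Psi_{l-1}$, and let $k<l$ be the last index with $\Phi_k<\Phi_{k-1}$. As $l$ is an entry, Lemma 10(b) gives $l\ge k+4$ and $\Phi_{k+2}>0.86$. Its dual at $l$ gives $\Phi_{l-2}<0.84$. But $\Phi_{k+2}\le\Phi_{l-2}$ by the choice of $k$, a contradiction. ∎

### 4.3. Proof of Theorem 5

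We claim that for some $l$ and all large $k$ we have $a_k=A_{k+l}$, and that one of the following holds for all large $k$.

- **(I)** $T_k$ is initial, $h_k=\eta_{k+l}$ and $w_k=q_{k+l}+q_{k+l+1}$.
- **(II)** $T_k$ is final, $w_k=q_{k+l}$ and $h_k=\eta_{k+l}+\eta_{k+l-1}$.

Suppose $\Phi$ is eventually monotone, hence convergent. Let $t_k$ be the tall edge of $T_k$, oriented upwards. The vector $a_kt_k+t_{k+1}-t_{k-1}$ has first coordinate $O(n_k)$. By (4) its second coordinate is $o(1/n_k)$. By Lemma 6(c) it vanishes for large $k$.

Hence $|\det(t_k,t_{k+1})|$ is eventually constant. The constant is nonzero, since $T_k$ is not eventually constant. When $T_{k+1}\neq T_k$, this determinant is $2V$ if a non-final triangle is skipped, and $V$ otherwise.

If the constant is $V$, then (S) applied to $(-1)^kt_k$ gives (I). If it is $2V$, a triangle $(p,q,r,b)$ is skipped at every step, and Lemma 7 forces $a_k=2$. The recurrence then gives $(r+2b)/r=h_k/h_{k+1}=1+\sqrt2$, so $r/b=\sqrt2$. Thus every $T_k$ is final and every fan has two triangles. This is (II).

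If $\Psi$ is eventually monotone, the same argument applies to the wide edges. Determinant $V$ gives (II). Determinant $2V$ gives $a_k=2$ and $p/q\to\sqrt2$, hence (I). The claim is proved.

Now undo the rescaling of $\Lambda$. Since $a_k=A_{k+l}$, there is $\mu>0$ with
$$e_k=\mu\,\eta_{k+l},\qquad n_k/q_{k+l}\to N/\mu. \tag{7}$$
The second relation follows by comparing covolumes. Put $S^+=\limsup\eta_{j-1}/\eta_j$ and $S^-=\limsup q_{j+1}/q_j$. Both are at least $\tau$, and for quadratic $\alpha$ they equal $S^\pm(\alpha)$. By (2), (7) and $h_k\le e_k$:

- in case (I), $\mu\ge1$ and $N(E^*-1)=(1+S^-)\mu$;
- in case (II), $\mu\ge1+S^+$ and $N(E^*-1)=\mu$.

The second coordinates of $\Lambda'$ form the subgroup $\mu(\mathbb Z+\mathbb Z\alpha)$, of index $N$ in $\mathbb Z+\mathbb Z\alpha$. If $\mu$ is irrational, it follows that $\alpha$ is quadratic and that $\mu\in\mathcal O_\alpha$ has norm $\pm N$.

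If $\mu$ is rational, it is an integer with $\mu^2=N>1$. The bound $c$ then leaves only case (II) with $\mu=3$ and $S^+\le2$. As $A_j\le2$ eventually, this forces $A_j=1$ eventually, and the conclusion holds again. ∎

## 5. Proofs of Theorems 2 and 3

### 5.1. Reduction to $\Gamma(2^{d-2})$

Simpson [13] proved the following. If residue classes partition $\mathbb Z$ and their moduli have least common multiple $\prod p^{\nu_p}$, then there are at least $1+\sum\nu_p(p-1)$ classes.

For a $d$-ary colouring with $N=\prod p^{\nu_p}$, this gives $\sum\nu_p(p-1)\le d-2$. Hence
$$N=2^{d-2},\qquad\text{or}\qquad N=\tfrac34\,2^{d-2},\qquad\text{or}\qquad N\le\tfrac9{16}\,2^{d-2}.$$

Suppose $2^{d-2}(E^*-1)<c$. Then $N(E^*-1)\ge\tau^2$, by Theorem 5 when $N>1$ and by the known value of $RTB^*(2)$ when $N=1$. This excludes the third case.

In the second case $N(E^*-1)<3$. So the period of $\alpha$ is $(1)$, and $N$ is a norm from $\mathbb Z[\tau]$. That is impossible, because 3 is inert there and divides $N$ exactly once. Thus $N=2^{d-2}$, and $2^{d-2}(E^*-1)\in\Gamma(2^{d-2})$.

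Conversely, let $(\alpha,\mu)$ define an element $\gamma<c$ of $\Gamma(N)$, where $N=2^{d-2}$. By the elementary divisor theorem, $\mathbb Z+\mathbb Z\alpha$ has a basis $\beta_1,\beta_2>0$ such that $P\beta_1,P'\beta_2$ is a basis of $\mu(\mathbb Z+\mathbb Z\alpha)$, with $PP'=N$.

Replace $\alpha$ by the equivalent number $\beta_2/(\beta_1+\beta_2)$. Colour with periods $P$ and $P'$. This uses $d$ letters, since repeated halving of a residue class gives period $2^j$ with $j+1$ letters.

The second coordinates of $\Lambda'$ are now $\mu(\mathbb Z+\mathbb Z\alpha)$, so (S) gives (7). If $\mu\ge1$, then $R(e_k)\le q_{k+l}+q_{k+l+1}$. If $\mu\ge1+S^+$, then $R(e_k)\le q_{k+l}$. By (2), $N(E^*-1)\le\gamma$.

Equality holds, for the following reason. If $\gamma<c$ and the period is $(1)$ or $(2)$, the defining inequality for $\mu$ and the bound $\gamma<c$ place $e_k$ below the next larger triangle height. For any other period, $S^\pm>2.57$, since some digit 2 is adjacent to a digit 1 on the relevant side. So $\mu$ exceeds its lower bound by a factor less than $1.01$. Consecutive triangle heights differ by a factor greater than $1.3$, as all digits are at most 2. Hence $R(e_k)$ equals the stated bound for all large $k$ in the first case, and at the indices realizing $S^+$ in the second. Thus $N(E^*-1)=\gamma$.

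The set $\Gamma(N)\cap(0,c)$ is finite. Indeed, a rational $\mu$ would be a power of 2 greater than 1, which the defining inequalities exclude. An irrational $\mu\in[1,c)$ of norm $\pm N$ has bounded trace, so there are finitely many such $\mu$. Each lies in finitely many orders, and each order has finitely many ideal classes.

To finish Theorem 2, it remains to show that this set is nonempty for large $d$. This is done in §5.3.

### 5.2. Small values of $S^\pm$

Let $B_i$ be the block consisting of $1,1$ followed by $i$ twos. The next lemma describes the bottom of the spectrum studied by Cassaigne [3]. We include a short proof.

**Lemma 12.** The period $B_3B_1B_1$ has $1+S^\pm=\kappa$. If $1+S^+<\kappa$ or $1+S^-<\kappa$, then the period is $(1)$, $(2)$, $B_1$ or $B_3$. For these, $1+S^\pm$ equals respectively
$$\tau^2,\qquad 2+\sqrt2,\qquad 2+\tfrac{\sqrt{10}}2,\qquad \tfrac{25+5\sqrt{13}}{12}.$$

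*Proof.* The values are direct computations. These five cyclic words are invariant under reversal, so it suffices to treat $S^+$.

If $S^+<2.6$, all digits are at most 2, and every occurrence of $2,1$ continues as $2,1,1,2$. So a nonconstant period is a product of blocks $B_i$. Then $S^+$ is the maximum of the numbers $[2;B_{i_1},B_{i_2},\dots]$.

These numbers are ordered according to $i_1$ by $1\prec3\prec5\prec\dots\prec4\prec2$. The order reverses after each common block with odd $i$. Compare with the index sequence $(3,1,1,3,1,1,\dots)$. First, only the indices 1 and 3 can occur. Second, any occurrence of $3,1$ must continue as $3,1,1,3,1$. So if both indices occur, the period is $B_3B_1B_1$. ∎

### 5.3. Upper bounds

**Lemma 13.** Let $\Delta\equiv1\pmod 8$ be squarefree, and suppose $\mathbb Z[\sqrt\Delta]\subset\mathcal O_\alpha$. Then
$$\inf\Gamma(2^{d-2})\le1+S^-(\alpha)+o(1)$$
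as $d\to\infty$ through even values. If $\Delta$ is prime, the same holds through all values.

*Proof.* In $K=\mathbb Q(\sqrt\Delta)$ the prime 2 splits as $\mathfrak p\bar{\mathfrak p}$. Let $h$ be the class number and write $\mathfrak p^h=(\pi)$. By genus theory, $h$ is odd when $\Delta$ is prime. Let $\lambda>1$ be a unit of $\mathcal O_\alpha$.

For $0\le i\le(d-4)/h$ with $i\equiv d\pmod2$, and for $l\in\mathbb Z$, put
$$\mu=2^{(d-2-hi)/2}\,|\pi|^i\lambda^l .$$
This lies in $2\mathcal O_K\subset\mathcal O_\alpha$ and has norm $\pm2^{d-2}$. Also
$$\log\mu=\tfrac{d-2}2\log2+\tfrac i2\log|\pi/\bar\pi|+l\log\lambda .$$
No nonzero power of $\pi/\bar\pi$ is a unit, so $\log|\pi/\bar\pi|/\log\lambda$ is irrational. Long orbit segments of an irrational rotation are uniformly dense. We can therefore choose $i$ and $l$ with $1\le\mu\le1+o(1)$. ∎

Suppose a period has odd length, and the product of the matrices $\left(\begin{smallmatrix}A_j&1\\1&0\end{smallmatrix}\right)$ over it has trace $2s$. Then the eigenvalue $s+\sqrt{s^2+1}$ lies in $\mathcal O_\alpha$. We use this twice.

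**Even $d$.** The period $B_3B_1B_1$ has trace 1368, and
$$\Delta=684^2+1=467857=13\cdot17\cdot29\cdot73 .$$
Lemma 13 gives $\limsup_{d\text{ even}}c_d\le\kappa$.

**All $d$.** The period $B_4B_1B_2B_1B_1$ has matrix $\left(\begin{smallmatrix}247693&95968\\145101&56219\end{smallmatrix}\right)$, of trace $2\cdot151956$. By the ordering in the proof of Lemma 12,
$$S^-=[2;B_2,B_1,B_4,\dots]<2.5866 .$$
We check that $\Delta=151956^2+1=23090625937$ is prime. We have $\Delta-1=2^4\,3^8\,7^2\,67^2$. The residue
$$y=2^{(\Delta-1)/24}\equiv4638119189 \pmod\Delta$$
satisfies $y^4-y^2+1\equiv0$. So $y$ has order 12 modulo every prime factor of $\Delta$. Each prime factor is therefore $1$ modulo $8\cdot3^8=52488$. A proper factorization of $\Delta$ would give $439922=52488ab+a+b$ with $a,b\ge1$. That requires both $ab\le8$ and $a+b\ge20018$, which is impossible.

By Lemma 13, $\inf\Gamma(2^{d-2})<3.5866$ for all large $d$. This completes the proof of Theorem 2. It also gives the upper bounds on both upper limits in Theorem 3. ∎

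### 5.4. End of the proof of Theorem 3

By Lemma 12, every element of $\Gamma(2^{d-2})$ below $\kappa$ comes from one of the fields $\mathbb Q(\sqrt5)$, $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt{10})$, $\mathbb Q(\sqrt{13})$.

The prime 2 is inert in the first and last of these. It ramifies in the other two, and the prime above it is principal only in $\mathbb Q(\sqrt2)$. So $\mu$ is $2^{(d-2)/2}$ times a unit, and $d$ must be even except in $\mathbb Q(\sqrt2)$.

The least element contributed by the period $(1)$ is therefore $g_d$. The least contributed by $(2)$ is $s_d$, whose two terms correspond to the two kinds of elements of $\Gamma$. Every other period contributes at least $2+\sqrt{10}/2$. With Theorem 2, this proves the first two assertions of Theorem 3.

For each of the four fundamental units $\lambda$, the ratio $\log2/\log\lambda$ is irrational. So $(d-2)\log_\lambda\sqrt2$ is equidistributed modulo 1 along each parity class of $d$. This gives both lower limits.

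For odd $d$, only the period $(2)$ can contribute below $\kappa$. Since $s_d\ge\kappa$ for infinitely many odd $d$, we get $\limsup_{d\text{ odd}}c_d\ge\kappa$.

Among even $d$, the four periods contribute below $\kappa$ on sets of relative density at most
$$\log_\tau\frac{\kappa}{\tau^2}<0.66,\qquad 2\log_\sigma\frac{\kappa}{2+\sqrt2}<0.12,\qquad 0.01,\qquad 0.01 .$$
The sum is less than 1, so $c_d\ge\kappa$ for infinitely many even $d$. Hence $\limsup_{d\text{ even}}c_d=\kappa$. ∎

## References

1. A. R. Baranwal, J. Shallit, *Critical exponent of infinite balanced words via the Pell number system*, WORDS 2019, LNCS 11682, 80–92; A. R. Baranwal, Master's thesis, University of Waterloo, 2020.
2. A. Carpi, A. de Luca, *Special factors, periodicity, and an application to Sturmian words*, Acta Inform. 36 (2000), 983–1006.
3. J. Cassaigne, *Limit values of the recurrence quotient of Sturmian sequences*, Theoret. Comput. Sci. 218 (1999), 3–12.
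4. F. Dolce, Ľ. Dvořáková, E. Pelantová, *On balanced sequences and their critical exponent*, arXiv:2108.07503.
5. Ľ. Dvořáková, K. Klouda, E. Pelantová, *The asymptotic repetition threshold of sequences rich in palindromes*, arXiv:2409.06849.
6. Ľ. Dvořáková, D. Opočenská, E. Pelantová, *Asymptotic repetitive threshold of balanced sequences*, arXiv:2208.00366.
7. Ľ. Dvořáková, D. Opočenská, E. Pelantová, A. M. Shur, *On minimal critical exponent of balanced sequences*, Theoret. Comput. Sci. 922 (2022), 158–169.
8. Ľ. Dvořáková, E. Pelantová, *An upper bound on asymptotic repetitive threshold of balanced sequences via colouring of the Fibonacci sequence*, arXiv:2211.11877.
9. M. Hall, *On the sum and product of continued fractions*, Ann. of Math. 48 (1947), 966–993.
10. P. Hubert, *Suites équilibrées*, Theoret. Comput. Sci. 242 (2000), 91–108.
11. J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.
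12. N. Rampersad, J. Shallit, É. Vandomme, *Critical exponents of infinite balanced words*, Theoret. Comput. Sci. 777 (2019), 454–463.
13. R. J. Simpson, *Regular coverings of the integers by arithmetic progressions*, Acta Arith. 45 (1985), 145–152.
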